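\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\title{Explicit tournaments with Sch\"utte's property and few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\epsi}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hs}{\mathit{HS}}
\DeclareMathOperator{\loss}{loss}

\begin{document}

\begin{abstract}
Erd\H{o}s showed in 1963, using random tournaments, that $O(k^2\,2^k)$ vertices suffice for a tournament in which any $k$ vertices are beaten by a common vertex.
Explicit examples have been exponentially larger, and the 1971 construction of Graham and Spencer uses $\Theta(k^2\,4^k)$ vertices.
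With the help of hitting sets we give an explicit construction with $k^{O(1)}\,2^k$ vertices.
This is optimal up to the polynomial factor.
\end{abstract}

\maketitle

\section{Introduction}

A tournament has \emph{property $S_k$} if every set of at most $k$ vertices is dominated\footnote{A vertex \emph{dominates} a set if it lies outside the set and beats all of its members.} by some vertex.
Answering a question of Sch\"utte, Erd\H{o}s \cite{Erd1963} showed in 1963 that a random tournament on $(1+o(1))\ln(2)\,k^2 2^k$ vertices has this property with positive probability.
E.~Szekeres and G.~Szekeres \cite{Szekeres} proved that at least $(k+2)2^{k-1}-1$ vertices are necessary.

Explicit examples were given by Graham and Spencer \cite{GS}: the Paley tournament on $p$ vertices has property $S_k$ whenever $p>k^2 2^{2k-2}$.
Other constructions have been found since (see e.g.\ \cite{Tys,Satake}), but to our knowledge none of them has been shown to work with $c^k$ vertices for any $c<4$.
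We close the exponential gap between explicit and random tournaments.

\begin{theorem}
\label{thm:main}
There is a constant $C$ such that, for all integers $k\geq 2$ and $N\geq k^C 2^k$, there is an explicit tournament on $\{1,\ldots,N\}$ with property $S_k$.
Explicit means that a deterministic algorithm, given $k$, $N$ and two vertices, finds the direction of their arc in time polynomial in $\log(N)$.
A vertex dominating any $k$ given vertices can also be found in time polynomial in $\log(N)$.
\end{theorem}

In particular, we get explicit $N$-vertex tournaments with domination number $\log(N)-O(\log\log(N))$.
That number never exceeds $\log(N+1)$, and the bound of \cite{GS} guarantees about half of this value.
The constant $C$ is large, and we do not improve the non-constructive bound of Erd\H{o}s.

Our use of a hitting set follows Kozik's improvement \cite{Kozik} of Gebauer's construction \cite{Gebauer} of hypergraphs that are not two colorable.
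Kozik replaces the full space of choices by a hitting set for the good ones.
He builds it by arranging the choices into logarithmically many levels so that, with the earlier levels fixed, the choices within one level do not interact.
Each level is then handled with an expander, and the results are multiplied.
In a tournament there is an additional difficulty: every vertex added to dominate some sets has to be dominated itself.
Section~\ref{sec:basic} removes this circularity, and Section~\ref{sec:improved} builds the required hitting set level by level.

Logarithms denoted by $\log$ are binary, and $[m]=\{1,\ldots,m\}$.
Subspaces, dimensions and linear maps are over $\F_2$ unless another field is named.
In algorithms, subspaces are represented by their bases.
Lists may contain repetitions.

\section{Basic construction}
\label{sec:basic}

We first describe a tournament that is far too large, but in which domination can be expressed by linear equations.
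Fix $k\geq 2$ and put
\[
    K=k(k+1), \qquad T=kK+1.
\]
Let $q$ be the least power of two greater than $(k+1)T$, and let $\gamma$ generate the multiplicative group of $\F_q$.
Let $P$ be the set of polynomials over $\F_q$ of degree less than $K$.
Its dimension over $\F_2$ is $n=K\log(q)=O(k^2\log(k))$.

We view a polynomial $f\in P$ as a matrix with $T$ rows and $k+1$ columns, with entries
\[
    f_{s,j}=f\big(\gamma^{(k+1)(s-1)+j}\big), \qquad s\in[T],\quad 0\leq j\leq k.
\]
The entry $f_{s,0}$ is the \emph{head} of row $s$, and the vector $(f_{s,1},\ldots,f_{s,k})$ is its \emph{tail}.
All the evaluation points are distinct, and $k$ rows contain $K$ of them.
Hence, by interpolation, the contents of any $k$ rows can be prescribed arbitrarily.

\subsection{Preliminary choice of a row}

Let $W$ be an $\F_q$-subspace of $P$.
Row $s$ is \emph{faithful} for $W$ if every nonzero $g\in W$ has a nonzero tail in that row.
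The next statement is a special case of the folded Wronskian bound of Forbes and Shpilka \cite{FS} and of Guruswami and Kopparty \cite{GK}.
Its short proof is recalled in Appendix~\ref{app:faithful}.

\begin{proposition}
\label{prop:faithful}
If $W$ has dimension at most $k$ over $\F_q$, then at most $k(K-1)$ rows are not faithful for $W$.
\end{proposition}

Since $T>k(K-1)+k$, we can always find a faithful row outside any $k$ given rows.

\subsection{Main construction}
\label{sec:mainConstruction}

The input is a list of pairs $(s,f)\in[T]\times P$.
Each position of the list is a separate vertex, and $s$ is called its \emph{type}.
Fix an $\F_2$-linear map $\lambda:\F_q\to\F_2$ with $\lambda(1)=1$.
Let $\chi(s,t)$ be $1$ if $s<t$ and $0$ otherwise.
The arcs are directed by two rules.
\begin{enumerate}
    \item Of two vertices of the same type, the one that is earlier on the list wins.
    \item For $s\neq t$, vertex $(s,f)$ beats vertex $(t,g)$ if and only if
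    \begin{equation}
    \label{eq:arc}
        \lambda\Big(f_{t,0}+g_{s,0}+\sum_{j=1}^{k} f_{t,j}\,g_{s,j}\Big)=\chi(s,t).
    \end{equation}
\end{enumerate}
Exchanging the two vertices preserves the left side of \eqref{eq:arc} and changes the right side.
Exactly one of them wins, so we obtain a tournament.

\begin{proposition}
\label{prop:affine}
For every set $X\subset[T]\times P$ of size at most $k$ there is a type $s$, not occurring in $X$, such that
\[
    \mathcal{G}_s(X)=\{f\in P: \text{\eqref{eq:arc} holds for all $(t,g)\in X$}\}
\]
is a nonempty affine subspace of $P$ of codimension at most $k$ over $\F_2$.
\end{proposition}

\begin{proof}
For fixed $s,t,g$, condition \eqref{eq:arc} is a single affine equation over $\F_2$ in the unknown $f$.
It is therefore enough to find $s$ for which these equations have a common solution.

Let $W$ be the $\F_q$-span of the polynomials occurring in $X$.
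Choose a row $s$ that is faithful for $W$ and does not occur as a type in $X$.
Taking the tail of row $s$ is an injective $\F_q$-linear map on $W$.
Thus, on $W$, the head of that row is an $\F_q$-linear function of its tail.
That is, for some $w\in\F_q^k$,
\[
    g_{s,0}=\sum_{j=1}^k w_j\, g_{s,j} \qquad\text{for all } g\in W.
\]
By interpolation there is $f\in P$ such that, for every type $t$ occurring in $X$, row $t$ of $f$ has head $\chi(s,t)$ and tail $w$.
For $(t,g)\in X$, the left side of \eqref{eq:arc} is then $\lambda(\chi(s,t)+g_{s,0}+g_{s,0})=\chi(s,t)$.
\end{proof}

\subsection{Counting}
\label{sec:counting}

Using all of $[T]\times P$ gives property $S_k$ with $Tq^K=2^{\Theta(k^2\log(k))}$ vertices.
Most of them are not needed.
Call $\hs\subset P$ a \emph{hitting set} if it meets every nonempty affine subspace of codimension at most $k$.
Proposition~\ref{prop:affine} holds for all sets $X$, regardless of which pairs were put on the list.
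Consequently, every list that contains $[T]\times\hs$ gives a tournament with property $S_k$.

Such hitting sets are also known as affine blocking sets.
Over $\F_2$, the explicit ones given by Guo, Raj, Shangguan and Zhang \cite{GRSZ} come from small-bias sets and have size $n\,2^{(2+o(1))k}$.
They would only bring us back to base $4$.
We need size $n^{O(1)}2^k$.

\section{Improved construction}
\label{sec:improved}

The rules for directing the arcs stay as they are, and it remains to construct the hitting set.
Until Section~\ref{sec:modified} we work in $V=\F_2^n$, where $n\geq1$ and $0\leq k\leq n$ are arbitrary integers.

\subsection{Sequential choice of vectors}

Every nonempty affine subspace of codimension at most $k$ contains a coset of some linear subspace $Z\subset V$ of codimension exactly $k$.
A subspace $U$ is \emph{good} for $Z$ if $U+Z=V$.
In that case $U$ meets all the cosets of $Z$.
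We look for a short list of subspaces, of dimension close to $k$, that contains a good one for every $Z$.

A good subspace can be grown one vector at a time, since a vector outside $U+Z$ can always be found in the standard basis as long as $U$ is not good.
However, the right choice depends on all the previous ones, and trying every sequence gives $n^k$ candidates.
We will instead choose many vectors at once and allow some errors.
They are measured by
\[
    a(U)=n-\dim(U+Z), \qquad b(U)=\dim(U\cap Z).
\]
Thus $U$ is good exactly when $a(U)=0$, and for every $U$ we have
\begin{equation}
\label{eq:ab}
    a(U)=k+b(U)-\dim(U).
\end{equation}

\subsection{Dimension expanders for hitting sets}

Bourgain and Yehudayoff \cite{BY} constructed explicit monotone expanders of constant degree.
By a reduction of Dvir and Shpilka \cite{DS} (see also \cite{DW}), they give dimension expanders over every field.
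This is the only result that our proof takes from elsewhere without reproving it.

\begin{lemma}[\cite{BY,DS}]
\label{lem:expander}
There are constants $d$ and $\theta\in(0,1]$ such that, for every $m$, one can compute in time $m^{O(1)}$ matrices $M_1,\ldots,M_d\in\F_2^{m\times m}$ that satisfy
\[
    \dim(M_1W+\ldots+M_dW)\geq(1+\theta)\dim(W)
\]
for every subspace $W\subset\F_2^m$ of dimension at most $m/2$.
\end{lemma}

Let $\varphi$ be a linear map defined on a space $E$, and let $L$ be a subspace of $E$.
We put
\[
    \loss(\varphi,L)=\dim\varphi(E)-\dim\varphi(L).
\]
For $L\neq 0$, the \emph{rate} of $\varphi$ on $L$ is $\dim\varphi(L)/\dim(L)$.
Li and Zhong \cite{LZ} showed, in dual language, that dimension expanders can be used to increase the rate.
We need a variant of their condenser that works for all rates.
It is proved in Appendix~\ref{app:halving}.

\begin{proposition}
\label{prop:halving}
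There are constants $p$ and $c\in(0,1]$ such that, for every $m\geq 1$, one can compute in time $m^{O(1)}$ a list of $p$ subspaces of $\F_2^{2m}$, each of dimension $m$, with the following property.
If a linear map has rate $\rho$ on $\F_2^{2m}$, then its average rate on the members of the list is at least
\[
    \rho+c\,\min(\rho,1-\rho).
\]
\end{proposition}

We call the members of this list \emph{halves}.
By iterating the proposition we obtain two forms of what Forbes and Guruswami \cite{FG} call lossy rank condensers (see \cite{CDG} for other constructions over small fields).

\begin{corollary}
\label{cor:condenser}
Let $\epsi$ be a negative integer power of two.
There are constants $\delta>0$, $Q_1$ and $Q_2$, depending only on $\epsi$, such that the following lists can be computed in time $m^{O(1)}$, for every power of two $m\geq 1$ and every space $E$ of dimension at most $m$.
\begin{enumerate}
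    \item[(a)] A list of exactly $Q_1$ subspaces of $E$ of dimension at most $\epsi m$, on which every linear map on $E$ of rank $w\leq\delta m$ has average loss at most $\epsi w$.
    \item[(b)] For a given integer $0\leq \ell\leq m$, a list of at most $Q_2$ subspaces of $E$ of dimension at most $\ell$, such that every linear map on $E$ of rank at most $\ell$ has loss at most $2\epsi m$ on one of them.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $E=\F_2^m$.
Otherwise we compose the maps with a fixed surjection $\F_2^m\to E$ and take the images of the listed subspaces.
For $m\geq 2^h$, an \emph{$h$-fold half} is a subspace obtained from $E$ by passing to a half $h$ times, where each intermediate space is identified with a coordinate space through its basis.
The $h$-fold halves form a list of $p^h$ subspaces of dimension $m2^{-h}$.

Both lists will consist of sums of $h$-fold halves, and we analyze the summands one by one.
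Suppose that the summands chosen so far add up to $L$.
The \emph{residual map} $\psi$ is $\varphi$ followed by the quotient by $\varphi(L)$.
Its rank is $\loss(\varphi,L)$, and a further summand $L'$ decreases the loss by exactly $\dim\psi(L')$.

(a) Choose $h$ such that $R=\epsi2^h\geq1$ and $\exp(-\epsi(1+c)^h)\leq\epsi$.
Put $\delta=2^{-h-1}$ and $Q_1=p^{hR}$.
If $m<2^h$, then $w=0$ and we list $Q_1$ copies of the zero subspace.
Otherwise we list the sums of all $R$-tuples of $h$-fold halves.

A map of rank at most $\delta m$ has rate at most $1/2$ on every subspace of dimension at least $m2^{-h}$.
By Proposition~\ref{prop:halving}, each of $h$ consecutive random halvings multiplies the expected dimension of the image by at least $(1+c)/2$.
This applies to all the residual maps, since their ranks do not exceed $w$.
After $R$ independent random summands, the expected loss is at most
\[
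    \big(1-2^{-h}(1+c)^h\big)^{R}\,w\leq\exp\big(-\epsi(1+c)^h\big)\,w\leq\epsi w.
\]

(b) Put $h=\lceil 1/(c\epsi)\rceil$, so that $2^{-h}\leq\epsi$.
If $m<2^h$, we list all the subspaces of dimension at most $\ell$, and one of them has loss $0$.
Otherwise we list the sums of all $R$-tuples of $h$-fold halves, for $R=\lfloor \ell\,2^h/m\rfloor\leq 2^h$.
In both cases the length of the list is bounded in terms of $\epsi$.

A map of rank at least $\epsi m$ has rate at least $1-\epsi$ on some $h$-fold half.
Indeed, if we always pass to the best half, then the rate never decreases, and it grows by at least $c\epsi$ whenever it is in $[\epsi,1-\epsi]$.
It cannot grow by that much $h$ times.
We choose the summands greedily, applying this observation to the residual maps.
If the loss ever drops below $\epsi m$, we are done.
If not, the final loss is at most
\[
    \ell-(1-\epsi)R\,m2^{-h}\leq \ell-(1-\epsi)(\ell-\epsi m)\leq 2\epsi m. \qedhere
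\]
\end{proof}

\subsection{A first attempt}

This subsection serves only as motivation.
One could keep a pair of subspaces $D\subset U$ of dimensions $k-r$ and $k+r$, with small $b(D)$ and $a(U)$, and narrow the gap between them using Corollary~\ref{cor:condenser}(b) in $U/D$.
There would be $O(\log(n))$ steps with constantly many options in each, and hence polynomially many outcomes.
The trouble is that the errors are permanent, because $U'\subset U$ implies $a(U')\geq a(U)$.
The first step alone may leave an error proportional to $n$.
To repair the errors we have to keep larger spaces available, and bring the missing directions back from them.
This is the purpose of Corollary~\ref{cor:condenser}(a).
The bookkeeping below is modeled on the way in which the sorting network of Ajtai, Koml\'os and Szemer\'edi \cite{AKS} corrects misplaced elements.

\subsection{Decomposing the choice of a good subspace}

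For positive integers $r,r'$, an \emph{$(r,r')$-chain} is a sequence of subspaces of $V$
\[
    \ldots\subset D_1\subset D_0\subset U_0\subset U_1\subset\ldots
\]
such that
\[
    \dim(U_i)=\min(n,\,k+8^i r),\qquad \dim(D_i)=\max(0,\,k-8^i r').
\]
Only $O(\log(n))$ of its members differ from $0$ and $V$.
The \emph{upper error} and the \emph{lower error} of the chain, with respect to $Z$, are
\[
    A=\sum_{i\geq0}8^i\,a(U_i), \qquad B=\sum_{i\geq0}8^i\,b(D_i).
\]
These sums are finite, as $a(V)=b(0)=0$.

Let $\delta$ and $Q_1$ be the constants of Corollary~\ref{cor:condenser} for $\epsi=1/16$.
Fix a negative integer power of two $\eta\leq\min(\delta/2,\,1/64)$.
Then let $Q_2$ be the constant of the same corollary for $\epsi=\eta/4$, and put $Q=Q_1Q_2$.
All the lists below are computed without any knowledge of $Z$, in time polynomial in $n+r$.

\begin{proposition}
\label{prop:refine}
Let $r\geq4$ be a power of two and let $r'\leq r$.
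From an $(r,r')$-chain one can compute a list of at most $Q$ different $(r/4,r')$-chains, all with the original spaces $D_i$, such that the following holds.
For every $Z$ for which the errors of the original chain satisfy $A,B\leq16\eta r$, some chain on the list has upper error at most
\[
    \tfrac32 A+\eta r.
\]
\end{proposition}

\begin{proof}
Put $U_{-1}=D_0$.
For $i\geq0$ let $u_i=\min(n,\,k+8^ir/4)$, and note that
\[
    \dim(U_{i-1})\leq u_i\leq\dim(U_i).
\]
In every gap $E_i=U_i/U_{i-1}$ we will select a subspace $L_i$ whose preimage in $U_i$ has dimension at most $u_i$.
We extend that preimage, by any fixed rule, to a subspace $U_i'\subset U_i$ of dimension exactly $u_i$.
Since $U_{i-1}\subset U_i'\subset U_i$, the spaces $D_i$ and $U_i'$ form an $(r/4,r')$-chain.

The natural map $\varphi_i:E_i\to V/(U_{i-1}+Z)$ has rank $a(U_{i-1})-a(U_i)$.
Therefore
\begin{equation}
\label{eq:newError}
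    a(U_i')\leq a(U_{i-1})-\dim\varphi_i(L_i)=a(U_i)+\loss(\varphi_i,L_i).
\end{equation}

\emph{Outer gaps.}
For $i\geq1$ we apply Corollary~\ref{cor:condenser}(a) to $E_i$, with $\epsi=1/16$ and $m=8^ir\geq\dim(E_i)$.
(Nothing has to be computed when $E_i=0$, and otherwise $m<8n$.)
The listed subspaces have dimension at most $8^{i-1}r$, so their preimages have dimension at most $\min(n,\,k+2\cdot8^{i-1}r)=u_i$.
We choose a single index $\sigma\in[Q_1]$ and take for $L_i$ the $\sigma$-th member of the $i$-th list, for all $i\geq 1$.
The rank of $\varphi_i$ is at most
\[
    a(U_{i-1})\leq A\leq16\eta r\leq\delta\, 8^ir.
\]
Hence the average of $\sum_{i\geq1}8^i\loss(\varphi_i,L_i)$ over all $\sigma$ is at most
\[
    \frac1{16}\sum_{i\geq1}8^i\,a(U_{i-1})=\frac A2,
\]
and for some $\sigma$ the sum is at most $A/2$.

\emph{Central gap.}
We apply Corollary~\ref{cor:condenser}(b) to $E_0$, with $\epsi=\eta/4$, $m=2r$ and $\ell=u_0-\dim(D_0)$.
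This is allowed, since $\ell\leq\dim(E_0)\leq r+r'\leq m$.
By \eqref{eq:ab} and $b(D_0)\leq16\eta r\leq r/4$, the rank of $\varphi_0$ is at most
\[
    a(D_0)\leq k+r/4-\dim(D_0).
\]
It is also at most $n-\dim(D_0)$, so it does not exceed $\ell$.
Thus one of at most $Q_2$ candidates for $L_0$ satisfies $\loss(\varphi_0,L_0)\leq 2\epsi m=\eta r$.

We list the chains given by all the choices of $\sigma$ and $L_0$.
For the choices found above, summing \eqref{eq:newError} with weights $8^i$ gives the claimed bound.
\end{proof}

As on one level of the tree in \cite{Kozik}, the choices made in different gaps do not interact.
Those with small loss in every gap form a combinatorial rectangle with $O(\log(n))$ sides.
Hitting it by the method of Linial, Luby, Saks and Zuckerman \cite{llsz}, as Kozik does, would cost a factor $n^{O(1)}$ on each level and $n^{O(\log(n))}$ in total.
We only need a weighted sum of the losses to be small, and this is why one common index suffices.

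The lower part of a chain is refined by duality.
Take orthogonal complements with respect to the standard bilinear form on $V$.
The subspace $Z^\perp$ has codimension $n-k$, and
\[
    \ldots\subset U_1^\perp\subset U_0^\perp\subset D_0^\perp\subset D_1^\perp\subset\ldots
\]
is an $(r',r)$-chain for the parameter $n-k$.
We have
\[
    n-\dim(D_i^\perp+Z^\perp)=b(D_i), \qquad \dim(U_i^\perp\cap Z^\perp)=a(U_i),
\]
so with respect to $Z^\perp$ this chain has upper error $B$ and lower error $A$.
It follows that Proposition~\ref{prop:refine} also holds with the upper and lower parts, and the roles of $r$ and $r'$, exchanged.

We say that an $(r,r)$-chain has \emph{radius} $r$.
It is \emph{$\eta$-good} for $Z$ if both its errors are at most $\eta r$.
One level of our construction halves the radius.

\begin{proposition}
\label{prop:level}
Let $r\geq16$ be a power of two.
From a chain of radius $r$ one can compute a list of at most $Q^4$ chains of radius $r/2$ such that, whenever the original chain is $\eta$-good for $Z$, so is some chain on the list.
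\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:refine} four times, alternately to the upper and to the lower part, and keep all the outcomes.
If the original chain is $\eta$-good, then along some sequence of choices the errors are bounded as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
    \text{step} & \text{parameters of the chain} & \text{upper error} & \text{lower error}\\ \hline
    0 & (r,\,r)       & \eta r          & \eta r\\
    1 & (r/4,\,r)     & \frac52\eta r   & \eta r\\
    2 & (r/4,\,r/4)   & \frac52\eta r   & \frac52\eta r\\
    3 & (r/16,\,r/4)  & 4\eta r         & \frac52\eta r\\
    4 & (r/16,\,r/16) & 4\eta r         & 4\eta r
\end{array}
\]
Here we used $\frac32+1=\frac52$ and $\frac32\cdot\frac52+\frac14=4$.
The assumptions of the proposition hold in each step.
Indeed, the parameter being reduced is at least $r/4\geq4$ and is not smaller than the other one, and the errors never exceed $4\eta r=16\eta\cdot r/4$.

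Finally, in each of the obtained chains we delete $U_0$ and $D_0$, and decrease the remaining indices by one.
The radius becomes $8\cdot r/16=r/2$, and the weight of every remaining space is divided by $8$.
For the sequence of choices considered above, both errors are now at most $4\eta r/8=\eta\cdot r/2$.
\end{proof}

\begin{proposition}
\label{prop:finalHS}
One can compute in time $n^{O(1)}$ a list $\mathcal{L}$ of at most $n^{4\log(Q)}$ subspaces of $V$, each of dimension at most $k+8$, whose union meets every nonempty affine subspace of codimension at most $k$.
\end{proposition}

\begin{proof}
Let $r_0$ be the least power of two that is at least $\max(n,8)$.
The chain with all $D_i=0$ and all $U_i=V$ has radius $r_0$, and both its errors vanish for every $Z$.
Starting from it, we apply Proposition~\ref{prop:level} on $\log(r_0/8)\leq\log(n)$ consecutive levels, keeping all the outcomes.
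This gives at most $Q^{4\log(n)}=n^{4\log(Q)}$ chains of radius $8$.
Let $\mathcal{L}$ be the list of their spaces $U_0$.

For every $Z$ of codimension $k$, one of these chains is $\eta$-good.
It satisfies $a(U_0)\leq8\eta<1$.
As $a(U_0)$ is a nonnegative integer, it is zero, and $U_0$ meets every coset of $Z$.
\end{proof}

\subsection{Modified main construction}
\label{sec:modified}

We return to the parameters of Section~\ref{sec:basic} and identify $P$ with $\F_2^n$.
Let $\mathcal{L}$ be given by Proposition~\ref{prop:finalHS}.
The vertices are generated in lexicographic order by the following procedure.

\medskip
{\ttfamily
\noindent For each
\begin{enumerate}
    \item type $s\in[T]$,
    \item subspace $U$ on the list $\mathcal{L}$,
    \item and polynomial $f\in U$, given by its coordinates in the basis of $U$,
\end{enumerate}
append the pair $(s,f)$ to the list of vertices.\par}
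\medskip

The arcs are directed as in Section~\ref{sec:mainConstruction}.
The union of the members of $\mathcal{L}$ is a hitting set.
By Section~\ref{sec:counting}, the tournament has property $S_k$, and it keeps this property when further pairs are appended.

\subsubsection{Counting}

Since $T=O(k^3)$ and $n=O(k^2\log(k))$, the number of generated vertices is at most
\[
    T\cdot n^{4\log(Q)}\cdot 2^{k+8}\leq k^C\,2^k
\]
for an absolute constant $C$ and all $k\geq2$.
For $N\geq k^C2^k$ we append copies of the pair $(1,0)$ until the list has length $N$.

It remains to check explicitness; note that $k\leq\log(N)$.
As $q=O(k^4)$, the field $\F_q$, the generator $\gamma$ and the map $\lambda$ can be found in time $k^{O(1)}$, and so can the list $\mathcal{L}$.
From the position of a vertex we then recover its pair $(s,f)$, and evaluate \eqref{eq:arc}, in time polynomial in $\log(N)$.
To dominate a given set $X$, we go through all the types $s$ not occurring in $X$ and all $U\in\mathcal{L}$, and look for a point of $U\cap\mathcal{G}_s(X)$ by Gaussian elimination.
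By Propositions~\ref{prop:affine} and~\ref{prop:finalHS}, one of these $k^{O(1)}$ linear systems has a solution.
This completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{Proof of Proposition \ref{prop:faithful}}
\label{app:faithful}

\begin{proof}
We may assume that $W\neq0$.
Choose an $\F_q$-basis $g_1,\ldots,g_r$ of $W$ that consists of monic polynomials of distinct degrees $d_1,\ldots,d_r<K$.
The polynomial
\[
    F(z)=\det\big(g_i(\gamma^j z)\big)_{i,j\in[r]}
\]
has degree at most $d_1+\ldots+d_r\leq k(K-1)$.
Its coefficient of $z^{d_1+\ldots+d_r}$ is $\det(\gamma^{jd_i})_{i,j\in[r]}$.
The order of $\gamma$ is at least $K$, so the elements $\gamma^{d_i}$ are distinct and nonzero, and this Vandermonde-type determinant does not vanish.
Hence $F\neq0$.

If row $s$ is not faithful, then the tails of $g_1,\ldots,g_r$ in that row are linearly dependent over $\F_q$.
So are their first $r$ coordinates, which means that $F(\gamma^{(k+1)(s-1)})=0$.
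Different rows give different roots of $F$, and the bound follows.
\end{proof}

\section{Proof of Proposition \ref{prop:halving}}
\label{app:halving}

\begin{proof}
Let $\mathcal{M}$ be the list of $2d+2$ matrices that consists of $0$, the identity $I$, the matrices of Lemma~\ref{lem:expander} and their transposes.
Put $\beta=\theta/d\leq1$.
We claim that for every subspace $W\subset\F_2^m$ there is $M\in\mathcal{M}$ with
\begin{equation}
\label{eq:twoSided}
    \dim(W+MW)-\dim(W)\geq\beta\,\min\big(\dim(W),\,m-\dim(W)\big).
\end{equation}
If $\dim(W)\leq m/2$, then by Lemma~\ref{lem:expander} the left sides for $M_1,\ldots,M_d$ add up to at least $\theta\dim(W)$, so one of them is large enough.
In general, the left side is the rank of the bilinear form $(x,y)\mapsto y^{\top}Mx$ on $W\times W^\perp$.
It does not change when $(W,M)$ is replaced by $(W^\perp,M^{\top})$.
This reduces the case $\dim(W)>m/2$ to the previous one.

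In $\F_2^m\times\F_2^m$ consider the subspaces
\[
    Y=\{0\}\times\F_2^m,\qquad G_M=\{(x,Mx):x\in\F_2^m\}\quad (M\in\mathcal{M}).
\]
The pairs $(G_M,Y)$ for $M\in\mathcal{M}$, together with $(G_0,G_I)$, are $2d+3$ pairs of complementary subspaces of dimension $m$.
We list both members of every pair, so $p=4d+6$.

Let $\varphi$ have rate $\rho$.
Its kernel $J$ has dimension $\kappa=2m(1-\rho)$.
Define the \emph{gain} of a pair $(L,L')$ as
\[
    \kappa-\dim(J\cap L)-\dim(J\cap L')=\dim\varphi(L)+\dim\varphi(L')-2m\rho.
\]
All the gains are nonnegative, because $L\cap L'=0$.
If $\Delta$ is the largest of them, then the average rate on the list is at least $\rho+\Delta/(pm)$.
It remains to bound $\Delta$ from below.

Let $W$ be the projection of $J$ on the first factor, and put
\[
    W'=\{y:(0,y)\in J\},\qquad W_M=\{x:(x,Mx)\in J\}\subset W.
\]
Then $\dim(W)+\dim(W')=\kappa$.
The gain of $(G_M,Y)$ equals $\dim(W)-\dim(W_M)$, so every $W_M$ has codimension at most $\Delta$ in $W$.
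If $x\in W_0\cap W_M$, then both $(x,0)$ and $(x,Mx)$ are in $J$, and thus $Mx\in W'$.
Therefore
\begin{equation}
\label{eq:almostInside}
    \dim(W'+MW)\leq\dim(W')+2\Delta\qquad\text{for all }M\in\mathcal{M}.
\end{equation}
For $M=I$ this gives $\dim(W)\leq\dim(W')+2\Delta$.
The gain of $(G_0,G_I)$ is at least $\kappa-2\dim(W)$, which gives $\dim(W')\leq\dim(W)+\Delta$.
Together these inequalities imply $|\dim(W)-m(1-\rho)|\leq\Delta$, and so
\[
    \min\big(\dim(W),\,m-\dim(W)\big)\geq m\min(\rho,1-\rho)-\Delta.
\]
On the other hand, using \eqref{eq:almostInside} for both $I$ and $M$, we get
\[
    \dim(W+MW)\leq\dim(W'+W+MW)\leq\dim(W')+4\Delta\leq\dim(W)+5\Delta
\]
for all $M\in\mathcal{M}$.
Now \eqref{eq:twoSided} yields $5\Delta\geq\beta\,(m\min(\rho,1-\rho)-\Delta)$.
Hence $\Delta\geq\beta m\min(\rho,1-\rho)/6$, and the proposition holds with $c=\beta/(6p)$.
\end{proof}

\end{document}
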